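\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\bgs}{\bm{\sigma}}
\newcommand{\bq}{\bar{q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddx}{\mathrm{d}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\rL}{L}
\DeclareMathOperator{\Po}{Po}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
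\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{A Short Proof, with the Optimal Rate, of the Gumbel-limit Theorem for
Multivariate Maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $n$ independent observations in dimension $d \geq 2$, each with
independent Exponential$(1)$ coordinates, and let $\vp_n$ be the least
$\ell^1$-norm of an observation that no other observation dominates. Fill proved
that
\[
(\ln \ln n) \left( \vp_n - [\ln n - \ln \ln \ln n - \ln(d - 1)] \right)
\]
has a reflected Gumbel limit, with error $O((\ln \ln n)^{-1/2} \ln \ln \ln n)$
in Kolmogorov distance. We give a short proof based on a first-order linear
differential equation for the survival function. The proof needs no Chen--Stein
method, truncation, discretization, or variance asymptotics, and it shows that
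the error is of exact order $1 / \ln \ln n$. As by-products we sharpen Fill's
Poisson approximation for the number of maxima of small norm and prove his
conjecture about the direction of the smallest maximum.
\end{abstract}

\begin{keyword}
Multivariate maxima \sep Gumbel distributions \sep Berry--Esseen-type theorem
\sep Mecke equation \sep hazard rate \sep multivariate Pareto records

\MSC[2020] Primary:\ 60D05 \sep Secondary:\ 60F05
\end{keyword}

\end{frontmatter}

\section{Introduction, background, notation, and main results}
\label{S:intro}

{\bf Notation:\ }Our notation follows~\cite{Fill_2026}. Thus $\rL = \ln$, and
$\rL_k$ is its $k$-fold iterate; $\cL(Y)$ is the law of~$Y$; and $\Po(\gl)$ is
the Poisson law with mean~$\gl$. Kolmogorov distance $\dK$ and total variation
distance $\TV$ are the suprema of the discrepancy between two laws over
half-lines and over Borel sets, respectively. For $\x, \y \in \R^d$ we put
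$\| \x \| := \sum_j |x_j|$, and we say that $\y$ \emph{dominates}~$\x$, written
$\y \succ \x$, if $y_j > x_j$ for all~$j$. The orthant of points
dominating~$\x$ is $O_{\x} := \{ \y : \y \succ \x \}$. The random vector~$\U$ is
uniform on the simplex $\cS_{d - 1} := \{ \x \succ \zero : \| \x \| = 1 \}$ and
independent of everything else. The dimension $d \geq 2$ is fixed, constants
depend only on~$d$, and limits are taken as $n \to \infty$.
\smallskip

A \emph{maximum} of a finite subset of $\R^d$ is a member that no other member
dominates. Let $\X, \X^{(1)}, \X^{(2)}, \ldots$ be independent vectors with
independent Exponential$(1)$ coordinates. The maxima of
$\{ \X^{(1)}, \ldots, \X^{(n)} \}$ are also known as the current Pareto records
at epoch~$n$. We write $\bgs_n$ for the \emph{smallest maximum}, the almost
surely unique one of least norm, and we put $\vp_n := \| \bgs_n \|$.

Bai et al.~\cite{Bai_2005} used the concentration of the maxima near the
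hyperplane $\| \x \| = \rL n$ to prove a central limit theorem for their number.
The extreme norms were then studied by Fill and Naiman~\cite{FN_2020} and by
Fill et al.~\cite{FNS_2024}. The latter authors showed
\cite[Theorem~1.11(a)]{FNS_2024} that the sequence
\[
\vp_n^{\circ} := (\rL_2 n) \left( \vp_n - [\rL n - \rL_3 n - \rL(d - 1)] \right)
\]
is tight, and they conjectured a limit law. Fill \cite[Theorem~1.1]{Fill_2026}
established that law with the error bound $O((\rL_2 n)^{-1/2} \rL_3 n)$, leaving
the optimal rate open. The purpose of this paper is to give a simple proof of
his theorem. The proof also determines the rate.

\begin{theorem}[main theorem:\ Gumbel limit with optimal rate]
\label{T:main}
Fix $d \geq 2$, and let $G$ be Gumbel with location
$- \frac{\rL[(d - 1)!]}{d - 1}$ and scale $\frac{1}{d - 1}$. Then
\[
\dK(\cL(\vp_n^{\circ}), \cL(- G)) = \Theta\!\left( \frac{1}{\rL_2 n} \right).
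\]
In particular, $\vp_n^{\circ}$ converges in distribution to $- G$, and the
distance is $O((\rL_2 n)^{-1/2} \rL_3 n)$.
\end{theorem}

Explicitly, the distance in question is
$\sup_{a \in \R} | \P(\vp_n > b^*_n(a)) - e^{- \gl(a)} |$, where
\[
b^*_n(a) := \rL n - \rL_3 n - \rL(d - 1) + \frac{a}{\rL_2 n},
\qquad
\gl \equiv \gl(a) := \frac{e^{(d - 1) a}}{(d - 1)!}.
\]

Fill's proof, the only earlier one we know, goes through a Poisson approximation
for the number $\rho_n(b)$ of maxima at epoch~$n$ with norm at most~$b$. After
modifying the boundary $b^*_n$, he truncates the sample from below and above,
Poissonizes, discretizes, and applies the Chen--Stein bound of Arratia et
al.~\cite{Arratia_1989}. This takes seven total variation comparisons and draws
on the variance analysis in~\cite{FNS_2024}.

We work instead with the density of the smallest maximum. Here is the idea. In a
Poissonized sample, let $S(b)$ be the probability that no maximum has norm at
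most~$b$, and let $\gL(b)$ be the expected number of such maxima. A point~$\x$
of norm~$b$ is the smallest maximum when $O_{\x}$ is empty and no maximum has
smaller norm. Emptying $O_{\x}$ rarely creates a maximum of smaller norm, so
$- S' \approx \gL' S$, and hence $S \approx e^{- \gL}$. The error is controlled
by one elementary integral.

The estimate of that integral has two further consequences, neither of which is
needed for Theorem~\ref{T:main}. The first sharpens
\cite[Theorem~1.2]{Fill_2026}, where the bound is
$O((\rL_2 n)^{- (d - 3/2)} (\rL_3 n)^{-1})$ and the range of~$a$ is narrower.

\begin{theorem}[Poisson approximation]
\label{T:Poisson}
Let $b_n(a) := \rL n - \rL[(d - 1) (\rL_2 n - a)]$. Uniformly for
$|a| \leq \rL_3 n$,
\[
\TV\big( \cL(\rho_n(b_n(a))), \Po(\gl(a)) \big) = O((\rL_2 n)^{- (d - 1)}).
\]
\end{theorem}

The second proves \cite[Conjecture~11.2]{Fill_2026}, which asserts that the
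direction of $\bgs_n$ is asymptotically uniform and independent of its norm.

\begin{theorem}[direction of the smallest maximum]
\label{T:direction}
We have
\[
\TV\big( \cL(\vp_n, \vp_n^{-1} \bgs_n), \cL(\vp_n, \U) \big)
= O((\rL_2 n)^{- (d - 1)} \rL_3 n).
\]
\end{theorem}

\begin{remark}
Our ingredients have the following precedents. Finding the law of a minimum from
a differential equation for its survival function is the classical route to the
nearest-neighbor distribution; see Hertz~\cite{Hertz_1909} and
Chandrasekhar~\cite{Chandrasekhar_1943}. Adding a point and emptying a region is
a standard Palm, or size-bias, coupling. Such couplings are usually combined
with the Chen--Stein method, as in
\cite{Barbour_1992,Bobrowski_2022,Pianoforte_2021}. Poissonization is applied to
maxima in \cite{Bai_2005,Fill_2026}, and the measure~$\nu$ below appears in
\cite[Section~11]{Fill_2026}. Lemma~\ref{L:mean} is a crude Poisson version of
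\cite[Lemma~2.1]{FNS_2024}. Finally, our integral~\eqref{I} is a version, with
one point held fixed, of the covariance integral bounded in
\cite[Appendix~B]{FNS_2024} and \cite[Lemma~A.4]{Fill_2026}. We use no result of
\cite{Fill_2026} or~\cite{FNS_2024}.
\end{remark}

The proof of Theorem~\ref{T:main} occupies
Sections~\ref{S:Poissonization}--\ref{S:Gumbel}, and the only result it quotes
is the Mecke equation. In Section~\ref{S:Poissonization} we pass to a Poisson
sample. In Section~\ref{S:density} we estimate the density of its smallest
maximum. In Section~\ref{S:ODE} we solve the differential equation, and in
Section~\ref{S:Gumbel} we substitute $b = b^*_n(a)$. Theorems~\ref{T:Poisson}
and~\ref{T:direction} are proved in Sections~\ref{S:Poisson}
and~\ref{S:direction}.

\section{Poissonization}
\label{S:Poissonization}

In this section we replace the sample by
$\Pi := \{ \X^{(1)}, \ldots, \X^{(N)} \}$, where $N$ is distributed $\Po(n)$
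and is independent of the observations.

\begin{lemma}
\label{L:Poissonization}
With probability $1 - O(n^{-1/4})$, the sets $\Pi$ and
$\{ \X^{(1)}, \ldots, \X^{(n)} \}$ have the same maxima.
\end{lemma}

\begin{proof}
Deleting non-maxima from a finite set does not change its maxima. So the two
sets have the same maxima unless one of the $|N - n|$ extra points of the larger
set is a maximum of that set. Given~$N$, each extra point is such a maximum with
probability at most
\[
\E \big( 1 - e^{- \| \X \|} \big)^{n - 1}
\leq (n - 1)^{-3/4} \E e^{3 \| \X \| / 4} = 4^d (n - 1)^{-3/4},
\]
where we used $(1 - p)^m \leq e^{- m p} \leq (m p)^{-3/4}$. Since
$\E |N - n| \leq n^{1/2}$, a union bound finishes the proof.
\end{proof}

The set~$\Pi$ is a Poisson process on $(0, \infty)^d$ with intensity
$\mu(\ddx \x) := n e^{- \| \x \|} \dd \x$, and $\mu(O_{\x}) = n e^{- \| \x \|}$.
Almost surely its points have distinct norms, none equal to any prescribed
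value. The \emph{Mecke equation} \cite[Theorem~4.1]{Last_2018} states that, for
measurable $f \geq 0$,
\begin{equation}
\label{Mecke}
\E \sum_{\x \in \Pi} f(\x, \Pi) = \int \E f(\x, \Pi \cup \{ \x \})\,\mu(\ddx \x).
\end{equation}
In particular, the maxima of~$\Pi$ have intensity
$\nu(\ddx \x) := e^{- \mu(O_{\x})} \mu(\ddx \x)$. Suppressing the dependence
on~$n$, for $b \geq 0$ we write
\begin{gather*}
S(b) := \P(\Pi \mbox{ has no maximum of norm} \leq b), \\
\gL(b) := \nu\{ \x : \| \x \| \leq b \},
\qquad
\gb \equiv \gb(b) := n e^{- b}.
\end{gather*}

\section{The density of the smallest maximum}
\label{S:density}

In this section we estimate the density of the smallest maximum~$\bgs$ of~$\Pi$
(with $\bgs := \zero$ if $\Pi$ is empty). For $\x \succ \zero$, let
\begin{gather*}
\Pi_{\x} := (\Pi \setminus O_{\x}) \cup \{ \x \}, \\
q(\x) := \P(\Pi_{\x} \mbox{ has no maximum of norm} < \| \x \|).
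\end{gather*}
The point~$\x$ is the smallest maximum of $\Pi \cup \{ \x \}$ exactly when $\Pi$
misses $O_{\x}$ and $\Pi_{\x}$ has no maximum of norm less than $\| \x \|$.
These two events depend on~$\Pi$ in disjoint regions and so are independent.
Thus~\eqref{Mecke} gives
\begin{equation}
\label{density}
\P(\bgs \in \ddx \x) = q(\x)\,\nu(\ddx \x), \qquad \x \succ \zero.
\end{equation}

\begin{lemma}
\label{L:key}
There is a constant~$C$ such that, if $\x \succ \zero$ has norm~$b$ and
$\gb \geq 2$, then
\[
- e^{- \gb} \leq S(b) - q(\x) \leq C \gb^{- (d - 1)}.
\]
\end{lemma}

\begin{proof}
Call a point \emph{low} if its norm is less than~$b$. The sets $\Pi$ and
$\Pi_{\x}$ have the same low points, and $S(b)$ and $q(\x)$ are their respective
probabilities of having no low maximum.

With probability $1 - e^{- \gb}$, some point of~$\Pi$ dominates~$\x$, and hence
also everything that $\x$ dominates. In that case every low maximum of~$\Pi$ is
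a maximum of $\Pi_{\x}$. This proves the first inequality.

For the second, suppose that $\Pi$ has no low maximum but $\Pi_{\x}$ has one,
say~$\y$. Then $\y \in \Pi$, and
\begin{equation}
\label{event}
\Pi \mbox{ misses } O_{\y} \setminus O_{\x} \mbox{ and meets } O_{\x} \cap O_{\y}.
\end{equation}
For fixed~$\y$ this event has probability $e^{- \mu(O_{\y})} \kappa(\x, \y)$,
where $\kappa(\x, \y) := e^{\mu(O_{\x} \cap O_{\y})} - 1$. So, by a union bound
and~\eqref{Mecke},
\begin{equation}
\label{I}
S(b) - q(\x) \leq I(\x) := \int_{\| \y \| < \| \x \|} \kappa(\x, \y)\,\nu(\ddx \y).
\end{equation}

To bound $I(\x)$, put $t := b - \| \y \| > 0$ and
$u := \sum_j \max\{ y_j - x_j, 0 \}$. Then
\[
\mu(O_{\y}) = \gb e^t, \qquad
\mu(O_{\x} \cap O_{\y}) = \gb e^{- u}, \qquad
\| \y - \x \| = t + 2 u,
\]
and the integrand in~\eqref{I}, with respect to Lebesgue measure, is
\[
\gb \cdot e^{t - \gb (e^t - 1)} \cdot e^{- \gb (1 - e^{- u})}
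\cdot \big( 1 - e^{- \gb e^{- u}} \big).
\]
Since $\gb \geq 2$, the second factor is at most $e^{- \gb t / 2} \leq e^{- t}$.
The third is at most $e^{- \gb \min\{ u, 1 \} / 2}$, and the fourth is at most
$\min\{ 1, \gb e^{- u} \}$. The integrand is therefore at most
\[
\begin{cases}
\gb e^{- \gb (t + u) / 2} \leq \gb e^{- \gb \| \y - \x \| / 4}
& \mbox{if } u \leq 1, \\
\gb^2 e^{- \gb / 2} e^{- (t + u)} \leq \gb^2 e^{- \gb / 2} e^{- \| \y - \x \| / 2}
& \mbox{if } u > 1.
\end{cases}
\]
Because $\int_{\R^d} e^{- c \| \y - \x \|} \dd \y = (2 / c)^d$ for $c > 0$, we
conclude that
\begin{equation}
\label{I bound}
I(\x) \leq 8^d \gb^{- (d - 1)} + 4^d \gb^2 e^{- \gb / 2} \leq C \gb^{- (d - 1)},
\end{equation}
as required.
\end{proof}

\section{A differential equation}
\label{S:ODE}

In this section we integrate Lemma~\ref{L:key}.

\begin{proposition}
\label{P:ODE}
If $b \geq 0$ and $\gb \geq 2$, then
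\[
- e^{- \gb} \leq S(b) - e^{- \gL(b)} \leq C \gb^{- (d - 1)}.
\]
\end{proposition}

\begin{proof}
Let $\bq(s) := \E q(s \U)$ be the average of~$q$ over the points of norm~$s$.
The density of~$\nu$ depends only on the norm, so~\eqref{density} gives
$1 - S(r) = \int_0^r \bq(s) \gL'(s) \dd s$ for all $r \geq 0$. Thus $S$ is
absolutely continuous, with $S' = - \bq\,\gL'$ almost everywhere. Equivalently,
$(e^{\gL} S)' = (S - \bq)\,(e^{\gL})'$. Since $S(0) = 1$ and $\gL(0) = 0$,
\[
S(b) - e^{- \gL(b)}
= \int_0^b [S(s) - \bq(s)]\;e^{\gL(s) - \gL(b)} \gL'(s) \dd s.
\]
For $0 < s \leq b$ we have $\gb(s) \geq \gb$, so by Lemma~\ref{L:key} the
bracketed factor lies between $- e^{- \gb}$ and $C \gb^{- (d - 1)}$. The rest of
the integrand is nonnegative and has integral $1 - e^{- \gL(b)} \leq 1$.
\end{proof}

\section{The Gumbel limit}
\label{S:Gumbel}

In this section we evaluate~$\gL$ and complete the proof of the main theorem.

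\begin{lemma}
\label{L:mean}
Uniformly for $\frac12 \rL_2 n \leq \gb \leq d \rL_2 n$,
\[
\gL(b) = \frac{(\rL n)^{d - 1} e^{- \gb}}{(d - 1)!}
\left[ 1 + O((\rL n)^{-1/2}) \right].
\]
\end{lemma}

\begin{proof}
We have
$(d - 1)!\,\gL(b) = \int_0^b s^{d - 1} \frac{\ddx}{\ddx s} \exp(- n e^{- s}) \dd s$.
Restricting to $s \geq b - 1$ for the lower bound, we find
\[
(b - 1)^{d - 1} (e^{- \gb} - e^{- e \gb})
\leq (d - 1)!\,\gL(b) \leq b^{d - 1} e^{- \gb}.
\]
Now use $b = \rL n - O(\rL_3 n)$ and $e^{- (e - 1) \gb} \leq (\rL n)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
First let $b = b^*_n(a)$ with $|a| \leq \rL_3 n$; the following estimates are
uniform over such~$a$. By Taylor's theorem,
\[
\gb = (d - 1) (\rL_2 n) e^{- a / \rL_2 n}
= (d - 1) \left[ \rL_2 n - a + (1 + o(1)) \frac{a^2}{2 \rL_2 n} \right].
\]
Thus $\gb \sim (d - 1) \rL_2 n$, and Lemma~\ref{L:mean} yields
\begin{equation}
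\label{Lambda}
\gL(b) = \gl \left[ 1 - (1 + o(1)) \frac{(d - 1) a^2}{2 \rL_2 n}
+ O((\rL n)^{-1/2}) \right].
\end{equation}
In particular $\gL(b) \geq \gl / 2$ for large~$n$, and then
\[
\big| e^{- \gL(b)} - e^{- \gl} \big|
\leq |\gL(b) - \gl|\,e^{- \gl / 2}
= O\!\left( \frac{(1 + a^2) \gl e^{- \gl / 2}}{\rL_2 n} \right).
\]
The last numerator is a bounded function of $a \in \R$. Together with
Lemma~\ref{L:Poissonization} and Proposition~\ref{P:ODE}, this gives
\begin{equation}
\label{BE}
\P(\vp_n^{\circ} > a) - e^{- \gl(a)} = O(1 / \rL_2 n)
\end{equation}
for $|a| \leq \rL_3 n$.

At $a = - \rL_3 n$ we have $1 - e^{- \gl} \leq \gl \leq 1 / \rL_2 n$, and at
$a = \rL_3 n$ we have $e^{- \gl} \leq 1 / \gl \leq (d - 1)! / \rL_2 n$. Both
$\P(\vp_n^{\circ} > a)$ and $e^{- \gl(a)}$ are nonincreasing in~$a$ with values
in $[0, 1]$, so~\eqref{BE} holds uniformly for all $a \in \R$. This proves the
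upper bound, and with it Fill's theorem.

For the lower bound, take $a = 1$. By Lemma~\ref{L:Poissonization}, the first
inequality in Proposition~\ref{P:ODE}, and~\eqref{Lambda},
\begin{align*}
\P(\vp_n^{\circ} > 1) - e^{- \gl(1)}
&\geq e^{- \gL(b)} - e^{- \gl(1)} - e^{- \gb} - O(n^{-1/4}) \\
&= (1 + o(1))\,\frac{(d - 1) \gl(1) e^{- \gl(1)}}{2 \rL_2 n}. \qedhere
\end{align*}
\end{proof}

\section{Poisson approximation for the number of maxima of small norm}
\label{S:Poisson}

In this section we deduce Theorem~\ref{T:Poisson} from~\eqref{I bound}. Here,
and only here, we use the classical size-bias form of the Chen--Stein bound (see
\cite[Theorem~1.1]{Pianoforte_2021}): if $W$ and $W'$ are nonnegative
integer-valued random variables on one probability space, $0 < \E W < \infty$,
and $k\,\P(W = k) = (\E W)\,\P(W' = k - 1)$ for all $k \geq 1$, then
\begin{equation}
\label{Stein}
\TV(\cL(W), \Po(\E W)) \leq \E |W' - W|.
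\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:Poisson}]
Let $b = b_n(a)$, so that $\gb = (d - 1) (\rL_2 n - a) \geq 2$ for large~$n$.
Put $D := \{ \x \succ \zero : \| \x \| \leq b \}$. Let $W$ count the maxima
of~$\Pi$ in~$D$, and let $W_{\x}$ count the maxima of $\Pi_{\x}$ in
$D \setminus \{ \x \}$. Then $\E W = \gL(b)$, and the argument
for~\eqref{density} gives
\[
k\,\P(W = k) = \int_D \P(W_{\x} = k - 1)\,\nu(\ddx \x).
\]
So in~\eqref{Stein} we may take $W' = W_{\x}$, with $\x$ drawn from the law
$\nu / \gL(b)$ on~$D$ independently of~$\Pi$.

For distinct $\x, \y \in D$, we claim that $\y$, when added to~$\Pi$, is a
maximum of exactly one of $\Pi$ and $\Pi_{\x}$ with probability at most
$e^{- \mu(O_{\y})} \kappa(\x, \y)$. If neither of $\x, \y$ dominates the other,
then~\eqref{event} must occur. Otherwise $\y$ is not a maximum of $\Pi_{\x}$, so
$\Pi$ must miss $O_{\y}$; and in this case
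$\kappa(\x, \y) \geq e^{\gb} - 1 \geq 1$. This proves the claim.
By~\eqref{Mecke}, the symmetry of~$\kappa$, and~\eqref{I bound},
\begin{align*}
\E |W' - W|
&\leq \frac{1}{\gL(b)} \int_D \int_D \kappa(\x, \y)\,\nu(\ddx \y)\,\nu(\ddx \x) \\
&= \frac{2}{\gL(b)} \int_D I(\x)\,\nu(\ddx \x) \leq 2 C \gb^{- (d - 1)}.
\end{align*}
Further, by Lemma~\ref{L:mean} and the bound $\gl \leq (\rL_2 n)^{d - 1}$,
\[
\TV(\Po(\gL(b)), \Po(\gl)) \leq |\gL(b) - \gl|
= O((\rL_2 n)^{d - 1} (\rL n)^{-1/2}).
\]
The theorem now follows from~\eqref{Stein} and Lemma~\ref{L:Poissonization}.
\end{proof}

\section{Direction of the smallest maximum}
\label{S:direction}

In this final section we use the fact that, by Lemma~\ref{L:key}, the
density~\eqref{density} is nearly a function of the norm alone.

\begin{proof}[Proof of Theorem~\ref{T:direction}]
By Lemma~\ref{L:Poissonization}, it suffices to compare the laws of $\bgs$ and
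$\| \bgs \| \U$. Choose~$a$ so that $\gl(a) = d \rL_3 n$, and let
$b = b^*_n(a)$. Then $a = O(\rL_4 n)$, so $\gL(b) \sim d \rL_3 n$
by~\eqref{Lambda}, and
\[
\eps := C \gb^{- (d - 1)} + e^{- \gb} = O((\rL_2 n)^{- (d - 1)}).
\]
On $\{ \x \succ \zero : \| \x \| \leq b \}$ the two laws have densities $q(\x)$
and $\bq(\| \x \|)$ with respect to~$\nu$, and by Lemma~\ref{L:key} these differ
by at most~$\eps$. Each law gives mass $S(b)$ to the complement of this set.
Using Proposition~\ref{P:ODE}, we obtain
\begin{align*}
\TV(\cL(\bgs), \cL(\| \bgs \| \U))
&\leq \eps \gL(b) + S(b) \\
&\leq \eps \gL(b) + \eps + e^{- \gL(b)}
= O((\rL_2 n)^{- (d - 1)} \rL_3 n). \qedhere
\end{align*}
\end{proof}

\end{document}
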